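\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\gG}{{\mathbf G}}
\newcommand{\gH}{{\mathbf H}}
\newcommand{\gN}{{\mathbf N}}
\newcommand{\gP}{{\mathbf P}}
\newcommand{\gQ}{{\mathbf Q}}
\newcommand{\gR}{{\mathbf R}}
\newcommand{\gSL}{{\mathbf{SL}}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sms}{{\mathrm{ss}}}
\newcommand{\Sb}{\overline{S}}

\title[Homogeneous measures on the Satake compactification]{A short proof of compactness for homogeneous measures on the maximal Satake compactification}
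\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daw, Gorodnik and Ullmo showed that the homogeneous probability measures on the maximal Satake compactification of an arithmetic locally symmetric space form a compact set. We give a short proof. It rests on minimizing one function, the covolume of the nilradical, over the rational parabolic subgroups that contain the acting group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about homogeneous measures whose mass escapes to infinity. Building on Ratner's measure classification \cite{Ra}, Mozes and Shah \cite{MS} proved that a limit of ergodic measures of unipotent flows is homogeneous when no mass is lost. Dani--Margulis \cite{DM} and Eskin--Mozes--Shah \cite{EMS} traced the loss of mass to rational parabolic subgroups. Daw, Gorodnik and Ullmo conjectured in \cite{DGU1} that the lost mass reappears as a homogeneous measure on a single boundary component of the maximal Satake compactification, and they proved this in \cite{DGU2}. Our aim is to deduce their theorem directly from those of Dani--Margulis and Mozes--Shah.

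\subsection*{Stating the main result}

Let $\gG$ be a connected semisimple $\QQ$--group, $G$ the identity component of $\gG(\RR)$, and $\Gamma\subset\gG(\QQ)\cap G$ an arithmetic lattice. Fix a maximal compact subgroup $K\subset G$, and put $X=G/K$, $x_0=eK$ and $S=\Gamma\backslash X$. Choose a set $\cE$ of representatives for the finitely many $\Gamma$--conjugacy classes of rational parabolic subgroups, \emph{including} $\gG$. The maximal Satake compactification is a disjoint union
\[
\Sb=\overline{\Gamma\backslash X}^S_{\max}=\coprod_{\gP\in\cE}S_P,
\]
in which $S_G=S$ and each $S_P$ is an arithmetic quotient of a symmetric space $X_P$.

A connected $\QQ$--group $\gH$ has \emph{type $\cH$} when its radical is unipotent and no $\QQ$--simple factor of its semisimple quotient has a compact group of real points. Given such a subgroup $\gH\subset\gP$ and a point $x\in X_P$, the image in $S_P$ of the orbit $Hx$ carries a natural probability measure $\mu_{\gH,x}$. These are the \emph{homogeneous} measures. They form a subset $\cQ(\Sb)$ of the space $\cP(\Sb)$ of Borel probability measures on $\Sb$, which has the weak topology.

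\begin{teo}[Daw--Gorodnik--Ullmo \cite{DGU2}, Theorem 1.1]\label{main}
\
\begin{enumerate}
\item[(i)] The space $\cQ(\Sb)$ is compact.
\item[(ii)] If $\gH_n\subset\gG$ are subgroups of type $\cH$ and $x_n\in X$, then every limit point of $(\mu_{\gH_n,x_n})$ in $\cP(\Sb)$ is homogeneous.
\item[(iii)] Suppose moreover that $\mu_{\gH_n,x_n}\to\mu$ and $\mu(S_P)=1$. Then $\mu=\mu_{\gH,x}$ for some $x\in X_P$ and some $\gH\subset\gP$ of type $\cH$ such that, for suitable $\gamma_n\in\Gamma$, we have $\gamma_n\gH_n\gamma_n^{-1}\subset\gH$ for all large $n$.
\end{enumerate}
\end{teo}

In \cite{DGU2} the elements $\gamma_n$ appear in the proof (Theorem 5.3 there) and are left implicit in the statement. They cannot be omitted, because $(\gH,x)$ and $(\gamma\gH\gamma^{-1},\gamma x)$ define the same measure. For instance, one closed horocycle on the modular surface arises from infinitely many unipotent subgroups, any two of which generate $\gSL_2$.

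\subsection*{Reduction theory for a subgroup}

We obtain Theorem \ref{main} from a statement involving neither measures nor sequences. Write $P=H_\gP A_\gP$ for the rational Langlands decomposition, and $A_{\gP,t}$ for the part of $A_\gP$ on which all simple roots are at least $t$.

\begin{teo}\label{reduction}
There are $t>0$ and compact sets $\omega_\gP\subset H_\gP$, for $\gP\in\cE$, with the following property. For every $\gH\subset\gG$ of type $\cH$ and every $x\in X$, one can find $\gP\in\cE$, $\gamma\in\Gamma$ and $h\in H$ such that
\[
\gamma\gH\gamma^{-1}\subset\gP\qquad\text{and}\qquad\gamma hx\in\omega_\gP A_{\gP,t}\,x_0 .
\]
\end{teo}

To prove it, we choose among \emph{all} rational parabolic subgroups containing $\gH$ one whose nilradical has least covolume at $x$. Comparison with larger parabolic subgroups gives the bound $t$. Comparison with smaller ones gives exactly the hypothesis of the Dani--Margulis theorem in the semisimple quotient of $\gP$, and hence the set $\omega_\gP$.

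\subsection*{Relation to earlier work}

The proof in \cite{DGU2} also makes extremal choices and applies non-divergence in Levi factors, and we take this strategy from it. That proof descends through a chain of parabolic subgroups, one simple root at a time. Each step disturbs the roots treated before, so a second induction is needed to control them, and it depends on an inequality for weighted dual weights proved by Li in an appendix. A single minimization removes both inductions and the inequality. We also avoid studying the closures of boundary components, by observing that $\cQ(\Sb)$ is the closure of the set of homogeneous measures on $S$. No result of \cite{DGU1} or \cite{DGU2} is assumed.

Zhang \cite{Zh} treats the Borel--Serre compactification and a fixed group $\gH$ without rational characters. He uses the iteration of \cite{DGU2} for $\gSL_N$ and reaches other groups through geometric invariant theory. As he does, we normalize our functions by primitive integral vectors. For an application of \cite{DGU2} to Shimura varieties, see Richard--Ullmo \cite{RU}.

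When $\gH$ is trivial, the minimization is classical. It goes back to the reduction theory of Godement--Weil \cite{Go} and Harder \cite{Ha}, and to the canonical filtrations of Stuhler \cite{St} and Grayson \cite{Gr}. Our closest model is Behrend's canonical parabolic subgroup \cite{Be}, which has maximal degree among all parabolic subgroups and is studied by the same two comparisons. Canonical filtrations have also been combined with non-divergence by de Saxc\'e \cite{Sa}. What we add is the observation that one may minimize over the parabolic subgroups containing $\gH$ only, and that this proves Theorem \ref{main}.

\subsection*{Organisation of the paper}

Section \ref{prelim} fixes notation and recalls standard facts. Section \ref{fprelim} introduces the covolume functions and proves four elementary lemmas. Section \ref{tools} states the two results we need from dynamics and explains how to pass to the boundary. Both theorems are proved in Section \ref{proofs}.

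\section{Preliminaries}\label{prelim}

\subsection{Algebraic groups}\label{groups}

Algebraic groups are linear and written in boldface. They are defined over $\QQ$, as are their subgroups, morphisms, characters and representations. For a group $\gH$, we write $\gR_\gH$ for its radical, $\gN_\gH$ for its unipotent radical, and $H$ for the identity component of $\gH(\RR)$. If $\gH\subset\gG$, we put $\Gamma_H=\Gamma\cap H$. Type $\cH$ passes to images, and a group of type $\cH$ has no non-trivial morphism to a torus.

We use the following facts from \cite{Bo} and \cite{PR}, Chapter 4. A surjective morphism sends arithmetic groups to arithmetic groups. In a representation, every rational vector lies in a lattice stable under a given arithmetic group. If $\gH\subset\gG$ is connected and has no non-trivial character, then $\Gamma_H\backslash H$ embeds as a closed subset of $\Gamma\backslash G$ and has a unique $H$--invariant probability measure, which we call $\nu_\gH$. If such an $\gH$ is solvable, then $\Gamma_H\backslash H$ is compact.

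\subsection{Parabolic subgroups}\label{parabolic}

Our reference is \cite{BJ}, III.1. Let $\gP\subset\gG$ be parabolic, possibly equal to $\gG$. It is the normalizer of its nilradical $\fn_\gP=\operatorname{Lie}\gN_\gP$. Let $\gH_\gP$ be the identity component of the common kernel of the characters of $\gP$. Then $\gH_\gP$ contains every subgroup of $\gP$ of type $\cH$, and $\Gamma_P\subset H_\gP$. The rational Langlands decomposition attached to $K$ gives
\[
P=H_\gP\rtimes A_\gP,\qquad G=PK,\qquad A_\gP\subset R_\gP .
\]

The set $\Delta_\gP$ of simple roots identifies $A_\gP$ with $\RR_{>0}^{\Delta_\gP}$. The weights of $A_\gP$ on $\fn_\gP$ are non-empty sums of simple roots, and each simple root occurs. We write $a_n\to\infty$ in $A_\gP$ if $\alpha(a_n)\to\infty$ for all $\alpha\in\Delta_\gP$. For $\gP=\gG$ the group $A_\gP$ is trivial and this condition is empty.

Each $I\subset\Delta_\gP$ determines a parabolic subgroup $\gP_I\supset\gP$. We have $A_{\gP_I}=\bigcap_{\alpha\in I}\ker\alpha$, and $\Delta_{\gP_I}$ consists of the restrictions of the roots in $\Delta_\gP\setminus I$. The nilradical $\fn_{\gP_I}$ is the sum of the weight spaces of $\fn_\gP$ whose weights lie outside the span of $I$.

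We denote the semisimple quotient of $\gP$ by
\[
\pi:\gP\to\gP^\sms=\gP/\gR_\gP .
\]
The parabolic subgroups of $\gG$ contained in $\gP$ are the preimages of those of $\gP^\sms$.

\subsection{The maximal Satake compactification}\label{satake}

We follow \cite{BJ}, III.11. Let $X_P=P^\sms/\pi(K\cap P)$ be the symmetric space of $P^\sms$, with base point $x_P$ and with $P$ acting through $\pi$. In particular, $X_G=X$ and $x_G=x_0$. The group $\Gamma$ acts on the disjoint union of all the $X_P$. An element $\gamma$ maps $X_P$ to $X_{\gamma P\gamma^{-1}}$, and
\[
\gamma(px)=(\gamma p\gamma^{-1})(\gamma x)\qquad(p\in P,\ x\in X_P).
\]
The union is given the topology of \cite{BJ}, III.11.2, and $\Sb$ is its quotient by $\Gamma$. We write $[x]$ for the image of a point $x$, and $S_P$ for the image of $X_P$.

We need three properties of this topology. First, $\Sb$ is compact and Hausdorff (\cite{BJ}, Theorem III.11.9). Second, each map $X_P\to\Sb$ is continuous. Third, by definition, $m_na_nx_0$ converges to $x\in X_P$ whenever $m_n\in H_\gP$, $m_nx_P\to x$ and $a_n\to\infty$ in $A_\gP$. Since $P=H_\gP\rtimes A_\gP$, the third property implies that
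\begin{equation}\label{topology}
p_n\to p\text{ in }P\quad\text{and}\quad a_n\to\infty\text{ in }A_\gP
\quad\Longrightarrow\quad[p_na_nx_0]\to[px_P].
\end{equation}
By the first two, $\Sb$ is a compact Hausdorff space with a countable network, so it is second countable (\cite{En}, Theorem 3.1.19). Hence $\Sb$ and $\cP(\Sb)$ are compact and metrizable.

\subsection{Homogeneous probability measures}\label{measures}

For $\gH\subset\gP$ of type $\cH$ and $x\in X_P$, let $\mu_{\gH,x}$ be the image of $\nu_\gH$ under the map $\Gamma_H\backslash H\to\Sb$, $h\mapsto[hx]$. For $x=gx_P$ with $g\in P$, this is the measure called $\mu_{\gH,g}$ in \cite{DGU2}. It gives full mass to $S_P$, and
\begin{equation}\label{invariance}
\mu_{\gamma\gH\gamma^{-1},\gamma hx}=\mu_{\gH,x}\qquad(\gamma\in\Gamma,\ h\in H).
\end{equation}
The map $h\mapsto[hx]$ factors through $\pi(\Gamma_P)\backslash P^\sms$, where the image of $\nu_\gH$ is $\nu_{\pi(\gH)}$. So $\mu_{\gH,x}$ depends only on $\pi(\gH)$ and $x$. In particular the group $\gH\gN_\gP$, which again has type $\cH$, satisfies
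\begin{equation}\label{saturation}
\mu_{\gH\gN_\gP,x}=\mu_{\gH,x}.
\end{equation}

\section{Further preliminaries}\label{fprelim}

\subsection{The covolume functions}\label{covolume}

Fix a $\Gamma$--stable lattice $\fg_\ZZ$ in the rational Lie algebra of $\gG$, and a $K$--invariant Euclidean norm on $\fg=\operatorname{Lie}G$. The exterior algebra $\bigwedge\fg$ inherits a lattice, a norm and an action of $\gG$. For a parabolic subgroup $\gP$, let $v_\gP\in\bigwedge\fg_\ZZ$ be the wedge product of a basis of $\fn_\gP\cap\fg_\ZZ$. It is well defined up to sign, and $v_\gG=1$. Put
\[
d_\gP(g)=\|g^{-1}v_\gP\|\qquad(g\in G).
\]
Then
\begin{equation}\label{equivariance}
d_{\gamma\gP\gamma^{-1}}(\gamma gk)=d_\gP(g)\qquad(\gamma\in\Gamma,\ k\in K).
\end{equation}
The stabilizer of the line through $v_\gP$ is $\gP$, which acts on that line by a character $\chi_\gP$. Therefore \emph{a subgroup of type $\cH$ lies in $\gP$ if and only if it fixes $v_\gP$.}

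We first compare $\gP$ with the parabolic subgroups just above it.

\begin{lem}\label{up}
Let $\alpha\in\Delta_\gP$ and $\gQ=\gP_{\{\alpha\}}$. There are $c>0$ and an integer $k\geq1$ such that
\[
d_\gQ(ma)=c\,\alpha(a)^k\,d_\gP(ma)\qquad(m\in H_\gP,\ a\in A_\gP).
\]
\end{lem}

\begin{proof}
Both $\chi_\gP$ and $\chi_\gQ$ are trivial on $H_\gP$. Hence $d_\gQ(ma)/d_\gP(ma)=c\,\chi_\gP(a)/\chi_\gQ(a)$, where $c=\|v_\gQ\|/\|v_\gP\|$. The ratio $\chi_\gP(a)/\chi_\gQ(a)$ is the determinant of $a$ on $\fn_\gP/\fn_\gQ$. This space is non-zero, and its weights are positive multiples of $\alpha$.
\end{proof}

To treat the parabolic subgroups below $\gP$, we define covolume functions on $P^\sms$. Let $\fp=\operatorname{Lie}P$. Give the reductive Lie algebra $\fp/\fn_\gP$ the quotient norm, and take as a lattice the image of $\fp\cap\fg_\ZZ$. The derived algebra of $\fp/\fn_\gP$ maps isomorphically onto $\operatorname{Lie}P^\sms$, respecting the rational structures and the actions of $P$. By restriction, $\operatorname{Lie}P^\sms$ acquires a norm and a $\pi(\Gamma_P)$--stable lattice. We use these to define $d_{\gQ'}$ for the parabolic subgroups $\gQ'$ of $\gP^\sms$.

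\begin{lem}\label{down}
If $\gQ\subset\gP$ are parabolic subgroups of $\gG$, then
\[
d_\gQ(p)=d_{\pi(\gQ)}(\pi(p))\,d_\gP(p)\qquad(p\in P).
\]
\end{lem}

\begin{proof}
We have $\fn_\gP\subset\fn_\gQ\subset\fp$, and the isomorphism above identifies $\fn_\gQ/\fn_\gP$ with $\fn_{\pi(\gQ)}$. Extend a basis $e_1,\dots,e_r$ of $\fn_\gP\cap\fg_\ZZ$ to a basis $e_1,\dots,e_s$ of $\fn_\gQ\cap\fg_\ZZ$. The classes of $e_{r+1},\dots,e_s$ form a basis of the lattice in $\fn_{\pi(\gQ)}$. The vectors $y_i=p^{-1}e_i$ lie in $\fp$, and the first $r$ of them span $\fn_\gP$. Writing $\bar y_i$ for the class of $y_i$ in $\fp/\fn_\gP$, we get
\[
\|y_1\wedge\dots\wedge y_s\|=\|y_1\wedge\dots\wedge y_r\|\cdot\|\bar y_{r+1}\wedge\dots\wedge\bar y_s\|,
\]
which is the claimed formula.
\end{proof}

\subsection{Two facts about arithmetic groups}

\begin{lem}\label{lift}
For every compact set $C\subset P^\sms$ there is a compact set $\omega\subset H_\gP$ such that each $m\in H_\gP$ with $\pi(m)\in\pi(\Gamma_P)C$ belongs to $\Gamma_P\,\omega$.
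\end{lem}

\begin{proof}
The homomorphism $\pi:H_\gP\to P^\sms$ is onto, so $C\subset\pi(C_1)$ for a compact set $C_1\subset H_\gP$. Its kernel contains $R$ with finite index, where $\gR$ is the radical of $\gH_\gP$. This radical is an extension of a $\QQ$--anisotropic torus by $\gN_\gP$, so $\Gamma_R\backslash R$ is compact. The kernel is therefore $\Gamma_RC_2$ with $C_2$ compact, and we take $\omega=C_2C_1$.
\end{proof}

\begin{lem}\label{fixed}
Let $\gH\subset\gG$ be connected, and let $E\subset H$ be a subset such that $\Gamma_HE$ is dense in $H$. In any representation of $\gH$, a rational vector $w$ fixed by $E$ is fixed by $\gH$.
\end{lem}

\begin{proof}
The connected set $Hw$ lies in the closure of $\Gamma_HEw=\Gamma_Hw$, hence in a lattice. So $Hw=\{w\}$, and $H$ is Zariski dense in $\gH$.
\end{proof}

\section{Main tools}\label{tools}

The two theorems quoted in this section hold for every connected semisimple group with an arithmetic lattice. In particular they apply to $\gP^\sms$ and $\pi(\Gamma_P)$. One-parameter subgroups are allowed to be trivial.

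\subsection{Orbits through the identity coset}

\begin{teo}[Ratner, Mozes--Shah]\label{MS}
\
\begin{enumerate}
\item[(i)] If $\gH\subset\gG$ has type $\cH$, then $\Gamma_HU$ is dense in $H$ for some one-parameter unipotent subgroup $U\subset H$.
\item[(ii)] Let $\gH_n\subset\gG$ be subgroups of type $\cH$. After passing to a subsequence, there is a subgroup $\gH\subset\gG$ of type $\cH$ which contains every $\gH_n$ and satisfies $\nu_{\gH_n}\to\nu_\gH$ on $\Gamma_H\backslash H$.
\end{enumerate}
\end{teo}

This is the arithmetic form of the results of \cite{MS}, as recorded by Clozel and Ullmo. Consider the probability measures on $\Gamma\backslash G$ that are invariant and ergodic under a group generated by one-parameter unipotent subgroups, and whose support contains the identity coset. By \cite{Ra} and \cite{Sh}, these are exactly the $\nu_\gH$ with $\gH$ of type $\cH$; see \cite{CU2}, Lemmes 3.1 and 3.2. Each of them is ergodic under a single one-parameter unipotent subgroup (\cite{MS}, Section 2). That subgroup has a dense orbit in $\Gamma_H\backslash H$, so one of its $H$--conjugates satisfies (i). Part (ii) is \cite{CU1}, Proposition 2.5: this set of measures is compact, and in a convergent sequence the supports eventually lie in the support of the limit. (Compact $\QQ$--factors of $\gG$ are excluded in \cite{CU1}. This is harmless, since subgroups of type $\cH$ lie in the product of the other factors.)

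\subsection{Non-divergence}

\begin{teo}[Dani--Margulis \cite{DM}, Theorem 2]\label{DM}
There is a compact set $C\subset G$ with the following property. If $U\subset G$ is a one-parameter unipotent subgroup, $g\in G$ and $Ug\cap\Gamma C=\emptyset$, then some parabolic subgroup $\gQ$ satisfies $U\subset Q$ and $d_\gQ(g)<1$.
\end{teo}

In \cite{DM} the set $C$ depends on an arbitrary $\theta>0$, and the conclusion reads $\gQ=\lambda\gP_i\lambda^{-1}$ and $\|g^{-1}\lambda w_i\|<\theta$. Here $\gP_i$ is a standard maximal parabolic subgroup, $w_i$ is a fixed non-zero multiple of $v_{\gP_i}$, and $\lambda\in\Gamma F$ for a fixed finite set $F\subset\gG(\QQ)$. The scalar relating $\lambda w_i$ to $v_\gQ$ takes only finitely many values. A small enough $\theta$ thus gives the form above, whichever norm and $\Gamma$--stable lattice are used.

The next statement corresponds to \cite{DGU1}, Theorem 4.6.

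\begin{cor}\label{nondiv}
Let $\gH\subset\gG$ have type $\cH$ and let $g\in G$. If $d_\gQ(g)\geq1$ for every parabolic subgroup $\gQ\supset\gH$, then $Hg$ meets $\Gamma C$.
\end{cor}

\begin{proof}
Take $U$ as in Theorem \ref{MS} (i). If $\gQ$ is parabolic and $U\subset Q$, then $U$ fixes $v_\gQ$, so $\gH\subset\gQ$ by Lemma \ref{fixed}, and $d_\gQ(g)\geq1$. By Theorem \ref{DM}, $Ug$ meets $\Gamma C$.
\end{proof}

\subsection{Passing to the boundary}

The following lemma plays the role of \cite{DGU1}, Theorem 5.1.

\begin{lem}\label{boundary}
Let $\gP$ be parabolic, and let $\gH_n\subset\gH\subset\gP$ be subgroups of type $\cH$ with $\nu_{\gH_n}\to\nu_\gH$. If $p_n\to p$ in $P$ and $a_n\to\infty$ in $A_\gP$, then
\[
\mu_{\gH_n,\,p_na_nx_0}\to\mu_{\gH,\,px_P}.
\]
\end{lem}

\begin{proof}
Given a continuous function $f$ on $\Sb$, define continuous functions on $\Gamma_H\backslash H$ by
\[
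f_n(h)=f([hp_na_nx_0]),\qquad f_\infty(h)=f([hpx_P]).
\]
By \eqref{topology}, $f_{n_j}(h_j)\to f_\infty(h)$ whenever $n_j\to\infty$ and $h_j\to h$. So $f_n\to f_\infty$ uniformly on compact sets. These functions are uniformly bounded, and the convergent sequence $(\nu_{\gH_n})$ is tight. Hence $\int f_n\,d\nu_{\gH_n}\to\int f_\infty\,d\nu_\gH$, as required.
\end{proof}

\section{The proof}\label{proofs}

\subsection{Proof of Theorem \ref{reduction}}

We first fix the constants. For each $\gP\in\cE$, let $C_\gP\subset P^\sms$ be the compact set that Theorem \ref{DM} provides for $\gP^\sms$ and $\pi(\Gamma_P)$, with the covolume functions of Section \ref{covolume}. Let $\omega_\gP$ be obtained from $C_\gP$ by Lemma \ref{lift}. Choose $t>0$ smaller than the finitely many numbers $c^{-1/k}$ arising from Lemma \ref{up} for $\gP\in\cE$ and $\alpha\in\Delta_\gP$.

Now let $\gH$ and $x=gx_0$ be given.

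\subsection*{Step 1: the choice of $\gP$}
Among the parabolic subgroups containing $\gH$, choose $\gP$ with $d_\gP(g)$ minimal. This is possible because $\gG$ is such a subgroup and the vectors $g^{-1}v_\gP$ lie in a lattice. Thus
\begin{equation}\label{minimal}
d_\gQ(g)\geq d_\gP(g)\qquad\text{for every parabolic subgroup }\gQ\supset\gH .
\end{equation}
By \eqref{equivariance} we may replace $(\gH,\gP,g)$ with $(\gamma\gH\gamma^{-1},\gamma\gP\gamma^{-1},\gamma gk)$, for $\gamma\in\Gamma$ and $k\in K$. So we may assume that $\gP\in\cE$ and that $g=ma$, with $m\in H_\gP$ and $a\in A_\gP$.

\subsection*{Step 2: larger parabolic subgroups}
For $\alpha\in\Delta_\gP$, apply \eqref{minimal} to $\gQ=\gP_{\{\alpha\}}$. Lemma \ref{up} gives $c\,\alpha(a)^k\geq1$. Hence $a\in A_{\gP,t}$.

\subsection*{Step 3: smaller parabolic subgroups}
Let $\gQ'$ be a parabolic subgroup of $\gP^\sms$ containing $\pi(\gH)$, and apply \eqref{minimal} to $\gQ=\pi^{-1}(\gQ')$. Since $\pi(g)=\pi(m)$, Lemma \ref{down} gives $d_{\gQ'}(\pi(m))\geq1$. The group $\pi(\gH)$ has type $\cH$, so Corollary \ref{nondiv} yields $h\in H$ with $\pi(hm)\in\pi(\Gamma_P)C_\gP$. As $hm\in H_\gP$, there is $\gamma\in\Gamma_P$ with $\gamma hm\in\omega_\gP$. Then $\gamma\gH\gamma^{-1}\subset\gP$ and
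\[
\gamma hx=(\gamma hm)\,a\,x_0\in\omega_\gP A_{\gP,t}\,x_0 .
\]
This proves Theorem \ref{reduction}.\qed

\subsection{Proof of Theorem \ref{main} (i) and (ii)}

\begin{prop}\label{subsequence}
Let $\gH_n\subset\gG$ have type $\cH$ and let $x_n\in X$. There are $\gP\in\cE$, a subgroup $\gH\subset\gP$ of type $\cH$ and a point $x\in X_P$ such that, along a subsequence, $\mu_{\gH_n,x_n}\to\mu_{\gH,x}$ and each $\gH_n$ has a $\Gamma$--conjugate contained in $\gH$.
\end{prop}

\begin{proof}
We pass to subsequences freely. By Theorem \ref{reduction} and \eqref{invariance}, we may assume that all the $\gH_n$ lie in one parabolic subgroup $\gQ$, and that $x_n=m_na_nx_0$ with $m_n\in\omega_\gQ$ and $a_n\in A_{\gQ,t}$. We may also assume that $(m_n)$ converges, and that $(\alpha(a_n))$ converges in $[t,\infty]$ for each $\alpha\in\Delta_\gQ$.

Let $I$ be the set of $\alpha$ for which the limit is finite, and put $\gP=\gQ_I$. Factor $a_n=b_nc_n$ in $A_\gQ$, with $\alpha(b_n)=1$ for $\alpha\notin I$ and $\alpha(c_n)=1$ for $\alpha\in I$. Then $x_n=p_nc_nx_0$, where $p_n=m_nb_n$ converges to some $p\in P$ and $c_n\to\infty$ in $A_\gP$.

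Let $\gH$ be given by Theorem \ref{MS} (ii). Since $\nu_{\gH_n}\to\nu_\gH$, the set $\Gamma_H\bigcup_nH_n$ is dense in $H$. Every $H_n$ fixes $v_\gP$, so $\gH\subset\gP$ by Lemma \ref{fixed}. Lemma \ref{boundary} now shows that $\mu_{\gH_n,x_n}\to\mu_{\gH,px_P}$. Finally, \eqref{invariance} lets us replace $\gP$ with its conjugate in $\cE$.
\end{proof}

Part (ii) follows at once. For (i), let $\cQ(S)$ be the set of measures $\mu_{\gH,x}$ with $x\in X$. Its closure in the compact metrizable space $\cP(\Sb)$ is contained in $\cQ(\Sb)$, by (ii). Conversely, Lemma \ref{boundary} with $\gH_n=\gH$ and $p_n=p$ exhibits every element of $\cQ(\Sb)$ as a limit of elements of $\cQ(S)$. So $\cQ(\Sb)$ is the closure of $\cQ(S)$, and it is compact.\qed

\subsection{Proof of Theorem \ref{main} (iii)}

Proposition \ref{subsequence} already gives (iii) along a subsequence. To obtain it for all large $n$, we check that the measure determines the group, up to $\gN_\gP$ and conjugation.

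\begin{lem}\label{unique}
Let $\gH,\gH'\subset\gP$ have type $\cH$ and let $x,x'\in X_P$. If $\mu_{\gH,x}=\mu_{\gH',x'}$, then a $\Gamma$--conjugate of $\gH'$ is contained in $\gH\gN_\gP$.
\end{lem}

\begin{proof}
For almost every $h'\in H'$ there is $\gamma\in\Gamma$, necessarily normalizing $\gP$, with $\gamma h'x'\in Hx$. As $\Gamma$ is countable, one $\gamma$ works for a set of $h'$ of positive Haar measure. After replacing $(\gH',x')$ with $(\gamma\gH'\gamma^{-1},\gamma x')$, we may assume that $\gamma=1$. Write $x'=qx$ with $q\in P$, and let $P_x$ be the stabilizer of $x$ in $P$. Then $h'q\in HP_x$ for a set of $h'$ of positive measure.

By Chevalley's theorem, $\pi(\gH)$ is the stabilizer of a rational line in a representation of $\gP^\sms$. Having no characters, it is the stabilizer of a rational vector $w$. Let $\gP$ act through $\pi$, and choose a Euclidean norm invariant under the compact group $\pi(P_x)$. The analytic function $h'\mapsto\|(h'q)^{-1}w\|^2$ equals $\|w\|^2$ on a set of positive measure, so it is constant on $H'$. Thus $H'w$ is bounded.

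Bounded polynomials are constant, so every one-parameter unipotent subgroup of $H'$ fixes $w$. By Theorem \ref{MS} (i) and Lemma \ref{fixed}, $\gH'$ fixes $w$, which means that $\gH'\subset\gH\gR_\gP$. Since $\gR_\gP/\gN_\gP$ is a central torus in $\gP/\gN_\gP$, the subgroup $\gH\gN_\gP$ is normal in $\gH\gR_\gP$ and the quotient is a torus. The image of $\gH'$ in this torus is trivial.
\end{proof}

Suppose now that $\mu_{\gH_n,x_n}\to\mu$ and $\mu(S_P)=1$, with $\gP\in\cE$. The boundary components are disjoint, so Proposition \ref{subsequence}, applied to any subsequence, returns this same $\gP$. In particular, $\mu=\mu_{\gH,x}$ with $\gH\subset\gP$ and $x\in X_P$. By \eqref{saturation} we may take $\gH\supset\gN_\gP$.

Assume that, for infinitely many $n$, no $\Gamma$--conjugate of $\gH_n$ lies in $\gH$. Apply Proposition \ref{subsequence} to these indices. It gives a second expression $\mu=\mu_{\gH',x'}$, in which $\gH'\subset\gP$ contains a $\Gamma$--conjugate of one of these $\gH_n$. By Lemma \ref{unique}, a $\Gamma$--conjugate of $\gH'$ lies in $\gH$. This contradiction proves (iii).\qed

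\end{document}
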